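\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Db}{\bar{D}}
\newcommand{\ROC}{\mathrm{ROC}}
\newcommand{\PPV}{\mathrm{PPV}}
\newcommand{\NPV}{\mathrm{NPV}}
\newcommand{\KK}{\mathbb{K}}

\title{A short proof of the limit theorems for the sequential\\ empirical ROC, PPV and NPV curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The receiver operating characteristic (ROC), positive predictive value (PPV) and negative predictive value (NPV) curves describe how well a continuous biomarker separates cases from controls. Koopmeiners and Feng (2011) showed that, when these curves are re-estimated as a case-control study accrues, the estimation errors converge to sums of independent Kiefer processes. The usual proofs of such results expand the estimated threshold to first order and then carry the expansion through a composition. In this paper, we show that both steps can be omitted. An error in the threshold moves a point along the ROC curve, so by Cauchy's mean value theorem it cancels exactly from a linear combination of the errors in the true and false positive fractions. Each limit theorem follows from this identity in a few lines, without quantile processes or Hadamard differentiability. The probabilistic input is the Kiefer limit of the uniform sequential empirical process, for which we include a brief proof from the central limit theorem and Doob's inequality.
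\end{abstract}

\section{Introduction}

A group sequential design allows a diagnostic biomarker study to stop as soon as the accuracy of the marker is clear [\citet{TEZ08}]. To compute its stopping boundaries, one needs the joint distribution of the accuracy estimates across the interim analyses [\citet{JT00}]. For the empirical ROC, PPV and NPV curves, this distribution was obtained by \citet{KF11}. Later work has treated correlated and clustered data [\citet{Ye15}] and unknown prevalence [\citet{KF16}].

Write $F_D$ and $F_{\Db}$ for the distribution functions of the marker among cases and among controls, and put $S_D=1-F_D$ and $S_{\Db}=1-F_{\Db}$. A test that is positive when the marker exceeds a threshold $x$ has true positive fraction (TPF) $S_D(x)$ and false positive fraction (FPF) $S_{\Db}(x)$. The ROC curve expresses the first in terms of the second,
\[
\ROC(t)=S_D\bigl(S_{\Db}^{-1}(t)\bigr),\qquad 0<t<1 .
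\]

Predictive values also involve the prevalence $\rho\in(0,1)$, which we take as known. At the threshold whose FPF is $t$, they are
\begin{equation}\label{eq:pvt}
\PPV(t)=\frac{\rho\,\ROC(t)}{\rho\,\ROC(t)+(1-\rho)t},\qquad
\NPV(t)=\frac{(1-\rho)(1-t)}{\rho(1-\ROC(t))+(1-\rho)(1-t)} .
\end{equation}
The threshold may instead be placed at the $u$th quantile of the population distribution $F=\rho F_D+(1-\rho)F_{\Db}$ [\citet{MP04}]. Marking this indexing with a star, we have
\begin{equation}\label{eq:pvu}
\PPV^*(u)=\frac{\rho\,S_D(F^{-1}(u))}{1-u},\qquad
\NPV^*(u)=\frac{u-\rho}{u}+\frac{1-u}{u}\,\PPV^*(u).
\end{equation}

The empirical versions of these curves evaluate an empirical distribution function at an estimated threshold. Fixed-sample theory for such statistics was developed by \citet{PS68}, \citet{ACH87} and \citet{HT96}. In the sequential setting, \citet{KF11} split the ROC error into two terms, write one of them as a difference quotient times a quantile process, and convert that process into an empirical process. For the percentile indexing, where the threshold depends on both samples, they give a second and longer argument modeled on \citet{PS68}.

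The shortest other route known to us is the functional delta method. It rests on the Hadamard differentiability of inversion, which goes back to \citet{V72}, and of composition [\citet{VW96}, Lemmas 3.9.23 and 3.9.27]. \citet{BK26} give a recent fixed-sample treatment along these lines, in $L^1[0,1]$. For sequential estimates the differentiability must also be made uniform in time, a question studied in general by \citet{VS14}. On both routes, one finds the first-order behavior of the estimated threshold, or of its FPF, and then propagates it to the curve.

In this paper, we eliminate the error in the threshold instead of expanding it. One exact identity, (\ref{eq:exact}) below, takes the place of the quantile process, the two differentiability lemmas and the delta method. It holds for each data set and each threshold, so uniformity in time and dependence between the threshold and the samples need no separate treatment. We use it to prove all three theorems of \citet{KF11}. The theorems are theirs. The use of a mean value theorem, and of the fact that an empirical quantile misses its level by at most one jump, is also taken from their proofs and from \citet{PS68}. Our contribution is the symmetric form of the argument, which applies to any consistent threshold, and the steps that it removes.

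\section{Notation and definitions}\label{sec:notation}

The data are two independent random samples, $X_{D,1},\dots,X_{D,n_D}$ from $F_D$ and $X_{\Db,1},\dots,X_{\Db,n_{\Db}}$ from $F_{\Db}$. Fix $0<a<b<1$ and $c,d\in(0,1)$. At an interim analysis, fractions $r\in[c,1]$ of the cases and $s\in[d,1]$ of the controls have been observed; these are the $r_D$ and $r_{\Db}$ of \citet{KF11}. Let $\hat F_D$ and $\hat F_{\Db}$ be the empirical distribution functions of the first
\[
m=[n_Dr]\ \text{ cases}\qquad\text{and}\qquad k=[n_{\Db}s]\ \text{ controls},
\]
where $[\,\cdot\,]$ is the integer part. Their dependence on $r$ and $s$ is left implicit. Put $\hat S_D=1-\hat F_D$, $\hat S_{\Db}=1-\hat F_{\Db}$ and $\hat F=\rho\hat F_D+(1-\rho)\hat F_{\Db}$. For a distribution function $G$, let $G^{-1}(u)=\inf\{x: G(x)\ge u\}$, and set $S_{\Db}^{-1}(t)=F_{\Db}^{-1}(1-t)$ and $\hat S_{\Db}^{-1}(t)=\hat F_{\Db}^{-1}(1-t)$.

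The assumptions of \citet{KF11} are as follows:
\begin{itemize}
\item[(A1)] $F_D$ and $F_{\Db}$ have continuous densities $f_D$ and $f_{\Db}$;
\item[(A2)] $f_D(x)>0$ whenever $0<F_D(x)<1$;
\item[(A3)] $f_{\Db}(x)>0$ whenever $0<F_{\Db}(x)<1$;
\item[(A4)] $n_D,n_{\Db}\to\infty$ with $n_D/n_{\Db}\to\lambda\in(0,\infty)$.
\end{itemize}
We assume (A1) and (A4) throughout and write $f=\rho f_D+(1-\rho)f_{\Db}$. Assumption (A2) will not be needed.

Convergence $\to_d$ uniformly on a set $T$ means weak convergence in $\ell^\infty(T)$, the bounded functions on $T$ with the supremum norm. The symbols $o_P(1)$ and $O_P(1)$ refer to the supremum over all indices present, including $r$ and $s$, and to outer probability. A Kiefer process is a centered Gaussian process $K$ on $[0,1]^2$ with continuous paths and covariance
\[
\operatorname{Cov}\bigl(K(v,r),K(v',r')\bigr)=(v\wedge v'-vv')(r\wedge r').
\]
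Both $-K(v,r)$ and $-K(1-v,r)$ are again Kiefer processes. The symbols $K_1$ and $K_2$ always denote independent Kiefer processes.

All routes to the results of this paper start from the following one-sample theorem of \citet{M70} and \citet{BW71}; see also \citet{VW96}, Theorem 2.12.1. For completeness, we prove it in Appendix \ref{app:kiefer}.

\begin{lemma}\label{lem:kiefer}
Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Then
\[
\KK_n(v,r)=n^{-1/2}\sum_{i\le nr}\bigl(1\{U_i<v\}-v\bigr)\to_d K(v,r)
\]
uniformly on $[0,1]^2$. In particular, $\KK_n=O_P(1)$, and the supremum of $|\KK_n(v,r)-\KK_n(v',r)|$ over $r$ and $|v-v'|\le\delta_n$ tends to $0$ in probability whenever $\delta_n$ does.
\end{lemma}

We apply this to the case and control processes
\[
\alpha(x)=n_D^{-1/2}m\bigl(\hat S_D(x)-S_D(x)\bigr),\qquad
\beta(x)=n_{\Db}^{-1/2}k\bigl(\hat S_{\Db}(x)-S_{\Db}(x)\bigr).
\]
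Taking $X_{D,i}=F_D^{-1}(1-U_i)$ gives $\alpha(x)=\KK_{n_D}(S_D(x),r)$, and $\beta$ arises in the same way from an independent uniform sequence. Hence, uniformly in $x$, $r$ and $s$,
\begin{equation}\label{eq:joint}
\bigl(\alpha(x),\beta(x)\bigr)\to_d\bigl(K_1(S_D(x),r),\,K_2(S_{\Db}(x),s)\bigr).
\end{equation}
Since $S_D$ and $S_{\Db}$ are uniformly continuous, we also have
\begin{equation}\label{eq:equi}
\alpha(\hat x)=\alpha(x)+o_P(1),\quad \beta(\hat x)=\beta(x)+o_P(1)\qquad\text{whenever }\hat x=x+o_P(1),
\end{equation}
however $\hat x$ depends on the data. About sample quantiles we need only the following standard facts.

\begin{lemma}\label{lem:quantile}
Let $(G,\hat G)$ be $(F_{\Db},\hat F_{\Db})$ or $(F,\hat F)$. Let $u$ range over a compact subinterval of $(0,1)$ on which $G'(G^{-1}(u))>0$, and put $x=G^{-1}(u)$ and $\hat x=\hat G^{-1}(u)$. Then $x$ is bounded, $G'(x)$ is bounded away from $0$, and
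\[
\hat x=x+o_P(1),\qquad \hat G(\hat x)=u+O_P(1/n_D).
\]
\end{lemma}

\begin{proof}
$G$ is strictly increasing near each $x$, so $G^{-1}$ is continuous at each $u$, and compactness gives the first two claims. By (\ref{eq:joint}), $\varepsilon=\sup|\hat G-G|$ is $o_P(1)$. The third claim then follows from $G^{-1}(u-\varepsilon)\le\hat x\le G^{-1}(u+\varepsilon)$. Finally, $\hat G(\hat x-)\le u\le\hat G(\hat x)$, and the jumps of $\hat G$ are at most $1/m+1/k$, since almost surely there are no ties.
\end{proof}

Section \ref{sec:results} states the limit theorems and derives the identity behind them, first for the ROC curve and then for the two indexings of the predictive values. Section \ref{sec:discussion} is a brief discussion, and the Appendix completes the proofs.

\section{Asymptotic results}\label{sec:results}

\subsection{The sequential empirical ROC curve}\label{sec:roc}

Put $x_t=S_{\Db}^{-1}(t)$, and define the estimated curve and its scaled error by
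\[
\widehat{\ROC}_{r,s}(t)=\hat S_D\bigl(\hat S_{\Db}^{-1}(t)\bigr),\qquad
R_{r,s}(t)=n_D^{-1/2}m\bigl(\widehat{\ROC}_{r,s}(t)-\ROC(t)\bigr).
\]
The main result is Theorem 3.1 of \citet{KF11}.

\begin{theorem}\label{thm:roc}
Assume \textup{(A1)}, \textup{(A3)} and \textup{(A4)}. Then
\[
R_{r,s}(t)\to_d W_{r,s}(t):=K_1(\ROC(t),r)+\lambda^{1/2}\,\frac{r}{s}\,\frac{f_D(x_t)}{f_{\Db}(x_t)}\,K_2(t,s)
\]
uniformly for $t\in[a,b]$, $r\in[c,1]$ and $s\in[d,1]$.
\end{theorem}

The original statement also assumes (A2) and that $f_D(x_t)/f_{\Db}(x_t)$ is bounded on $[a,b]$. The latter follows from (A1) and (A3).

The proof rests on one calculation. Suppose that we aim at a threshold $x$ but use a threshold $\hat x$. The errors in the TPF and the FPF are then
\[
\Delta_D=\hat S_D(\hat x)-S_D(x),\qquad \Delta_{\Db}=\hat S_{\Db}(\hat x)-S_{\Db}(x).
\]
By Cauchy's mean value theorem, there is a point $\xi$ between $x$ and $\hat x$ with
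\[
f_{\Db}(\xi)\bigl(S_D(\hat x)-S_D(x)\bigr)=f_D(\xi)\bigl(S_{\Db}(\hat x)-S_{\Db}(x)\bigr);
\]
if $\hat x=x$, take $\xi=x$. So the combination $f_{\Db}(\xi)\Delta_D-f_D(\xi)\Delta_{\Db}$ is unchanged when $S_D(x)$ and $S_{\Db}(x)$ are replaced by $S_D(\hat x)$ and $S_{\Db}(\hat x)$. That is,
\begin{equation}\label{eq:exact}
n_D^{-1/2}m\bigl(f_{\Db}(\xi)\Delta_D-f_D(\xi)\Delta_{\Db}\bigr)
=f_{\Db}(\xi)\,\alpha(\hat x)-\kappa\,f_D(\xi)\,\beta(\hat x),\qquad
\kappa=\frac{n_D^{-1/2}m}{n_{\Db}^{-1/2}k}.
\end{equation}
The right-hand side has no term in $\hat x-x$. To find its limit, we therefore need $\hat x$ to be consistent, but at no particular rate.

\begin{lemma}\label{lem:cancel}
Let $x$ range over a bounded set, and let $\hat x=x+o_P(1)$. Then $\xi=x+o_P(1)$, and both sides of \textup{(\ref{eq:exact})} equal $Z(x)+o_P(1)$, where
\[
Z(x)=f_{\Db}(x)\,\alpha(x)-\lambda^{1/2}\,\frac{r}{s}\,f_D(x)\,\beta(x)=O_P(1).
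\]
\end{lemma}

For the ROC curve, the threshold is chosen to make $\Delta_{\Db}$ negligible, and the lemma then gives $\Delta_D$. Appendix \ref{app:roc} contains the proofs of Lemma \ref{lem:cancel} and Theorem \ref{thm:roc}.

The case $r=s=1$ is the Brownian bridge limit of \citet{HT96}. The theorem also yields the covariance structure required by group sequential methods [\citet{KF11}, Corollary 3.4].

\begin{corollary}\label{cor:increments}
Assume \textup{(A1)}, \textup{(A3)} and \textup{(A4)}. Fix $t\in(0,1)$, $0<r_1\le\dots\le r_J\le1$ and $0<s_1\le\dots\le s_J\le1$. The variables $n_D^{1/2}(\widehat{\ROC}_{r_j,s_j}(t)-\ROC(t))$ have a centered multivariate normal limit, in which the covariance of coordinates $i\le j$ is
\[
\frac{\ROC(t)(1-\ROC(t))}{r_j}+\lambda\biggl(\frac{f_D(x_t)}{f_{\Db}(x_t)}\biggr)^2\frac{t(1-t)}{s_j}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:roc}, the limit is $(W_{r_j,s_j}(t)/r_j)_{j\le J}$. Apply the covariance formula for $K_1$ and $K_2$.
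\end{proof}

\subsection{The PPV and NPV curves indexed by the false positive fraction}\label{sec:fpf}

Substituting $\widehat{\ROC}_{r,s}$ for $\ROC$ in (\ref{eq:pvt}) gives the estimates $\widehat{\PPV}_{r,s}(t)$ and $\widehat{\NPV}_{r,s}(t)$. Let $P_{r,s}(t)$ and $N_{r,s}(t)$ be their errors multiplied by $n_D^{-1/2}m$. The next result is Theorem 3.5 of \citet{KF11}, together with its NPV counterpart.

\begin{theorem}\label{thm:fpf}
Assume \textup{(A1)}, \textup{(A3)} and \textup{(A4)}. Then
\begin{align*}
P_{r,s}(t)&\to_d\frac{\rho(1-\rho)t}{\bigl(\rho\,\ROC(t)+(1-\rho)t\bigr)^2}\,W_{r,s}(t),\\
N_{r,s}(t)&\to_d\frac{\rho(1-\rho)(1-t)}{\bigl(\rho(1-\ROC(t))+(1-\rho)(1-t)\bigr)^2}\,W_{r,s}(t)
\end{align*}
uniformly for $t\in[a,b]$, $r\in[c,1]$ and $s\in[d,1]$.
\end{theorem}

As in the original paper, this follows from Theorem \ref{thm:roc} by subtracting two fractions; see Appendix \ref{app:fpf}.

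\subsection{The PPV and NPV curves indexed by the percentile value}\label{sec:pct}

Put $y_u=F^{-1}(u)$. We estimate the curves in (\ref{eq:pvu}) by substituting $\hat S_D$ for $S_D$ and $\hat F$ for $F$. Let $P^*_{r,s}(u)$ and $N^*_{r,s}(u)$ be the resulting errors multiplied by $n_D^{-1/2}m$. The following combines Theorem 3.6 and Corollary 3.7 of \citet{KF11}.

\begin{theorem}\label{thm:pct}
Assume \textup{(A1)} and \textup{(A4)}, and let $f(y_u)>0$ for $u\in[a,b]$. Then
\[
P^*_{r,s}(u)\to_d\frac{\rho(1-\rho)}{1-u}
\biggl(-\frac{f_{\Db}(y_u)}{f(y_u)}K_1\bigl(F_D(y_u),r\bigr)
+\lambda^{1/2}\,\frac{r}{s}\,\frac{f_D(y_u)}{f(y_u)}K_2\bigl(F_{\Db}(y_u),s\bigr)\biggr)
\]
uniformly for $u\in[a,b]$, $r\in[c,1]$ and $s\in[d,1]$. The same holds for $N^*_{r,s}(u)$, with $u$ in place of the denominator $1-u$.
\end{theorem}

The original hypothesis is that $f_D(y_u)/f(y_u)$ is bounded on $[a,b]$. This ratio is at most $1/\rho$ wherever it is defined, so that hypothesis says precisely that $f(y_u)>0$.

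Here the threshold depends on both samples, which Lemma \ref{lem:cancel} permits. The only change from the ROC curve is that the negligible quantity is now $\rho\Delta_D+(1-\rho)\Delta_{\Db}$. The proof is in Appendix \ref{app:pct}.

\section{Discussion}\label{sec:discussion}

We have derived the limit theorems for the sequential empirical ROC, PPV and NPV curves from a single identity. Cauchy's mean value theorem gives one linear equation in the errors $\Delta_D$ and $\Delta_{\Db}$, and the rule for choosing the threshold gives a second. Solving the two equations gives the theorem for that rule.

The proofs show that each of the scaled errors is, up to $o_P(1)$, a nonrandom function times the same process $Z$, evaluated at the relevant threshold. The curves therefore converge jointly, which is the result needed when a study has endpoints on more than one curve.

Sampling assumptions enter only through (\ref{eq:joint}), (\ref{eq:equi}) and the absence of ties, so the argument can be used for other designs once analogues of these are available. Like the original theorems, our results exclude the ends of the curves and the start of the study. They give no rate of convergence.

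\appendix
\section{Appendix: Proofs}

\subsection{Proofs for Section \ref{sec:roc}}\label{app:roc}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
We have $|\xi-x|\le|\hat x-x|=o_P(1)$. The densities are bounded and uniformly continuous on bounded sets, so $f_D(\xi)=f_D(x)+o_P(1)$ and $f_{\Db}(\xi)=f_{\Db}(x)+o_P(1)$. By (\ref{eq:equi}), $\alpha(\hat x)=\alpha(x)+o_P(1)$ and $\beta(\hat x)=\beta(x)+o_P(1)$. By (A4) and $s\ge d$, $\kappa\to\lambda^{1/2}r/s$ uniformly. All these factors are $O_P(1)$, so substituting them into the right-hand side of (\ref{eq:exact}) gives $Z(x)+o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roc}]
Take $x=x_t$ and $\hat x=\hat S_{\Db}^{-1}(t)$, so that $n_D^{-1/2}m\Delta_D=R_{r,s}(t)$. By (A3), Lemma \ref{lem:quantile} applies with $G=F_{\Db}$ and $u=1-t$. It shows that $x$ is bounded, $\hat x=x+o_P(1)$ and $\Delta_{\Db}=O_P(1/n_D)$. Lemma \ref{lem:cancel} therefore reads
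\[
f_{\Db}(\xi)\,R_{r,s}(t)=Z(x_t)+o_P(1).
\]
Since $f_{\Db}(\xi)=f_{\Db}(x_t)+o_P(1)$ and $f_{\Db}(x_t)$ is bounded away from $0$, we may divide:
\[
R_{r,s}(t)=\alpha(x_t)-\lambda^{1/2}\,\frac{r}{s}\,\frac{f_D(x_t)}{f_{\Db}(x_t)}\,\beta(x_t)+o_P(1).
\]
The leading term is a bounded linear function of $(\alpha,\beta)$, and $S_D(x_t)=\ROC(t)$ and $S_{\Db}(x_t)=t$. By (\ref{eq:joint}) and the continuous mapping theorem, the limit is $W_{r,s}(t)$ with $-K_2$ in place of $K_2$, which has the same law.
\end{proof}

\subsection{Proof for Section \ref{sec:fpf}}\label{app:fpf}

\begin{proof}[Proof of Theorem \ref{thm:fpf}]
Write $z=\ROC(t)$ and $\hat z=\widehat{\ROC}_{r,s}(t)$. From (\ref{eq:pvt}),
\begin{align*}
P_{r,s}(t)&=\frac{\rho(1-\rho)t\,R_{r,s}(t)}{\bigl(\rho\hat z+(1-\rho)t\bigr)\bigl(\rho z+(1-\rho)t\bigr)},\\
N_{r,s}(t)&=\frac{\rho(1-\rho)(1-t)\,R_{r,s}(t)}{\bigl(\rho(1-\hat z)+(1-\rho)(1-t)\bigr)\bigl(\rho(1-z)+(1-\rho)(1-t)\bigr)}.
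\end{align*}
The denominators are bounded away from $0$ for $t\in[a,b]$. Theorem \ref{thm:roc} and $r\ge c$ give $\hat z=z+o_P(1)$, and Slutsky's lemma completes the proof.
\end{proof}

\subsection{Proof for Section \ref{sec:pct}}\label{app:pct}

\begin{proof}[Proof of Theorem \ref{thm:pct}]
Take $x=y_u$ and $\hat x=\hat F^{-1}(u)$. By Lemma \ref{lem:quantile} with $G=F$, the threshold $x$ is bounded, $\hat x=x+o_P(1)$, and
\[
\rho\Delta_D+(1-\rho)\Delta_{\Db}=u-\hat F(\hat x)=O_P(1/n_D).
\]
Use this to eliminate $\Delta_{\Db}$:
\[
(1-\rho)\bigl(f_{\Db}(\xi)\Delta_D-f_D(\xi)\Delta_{\Db}\bigr)=f(\xi)\Delta_D+O_P(1/n_D).
\]
Since $f(\xi)=f(y_u)+o_P(1)$ and $f(y_u)$ is bounded away from $0$, Lemma \ref{lem:cancel} gives
\[
P^*_{r,s}(u)=\frac{\rho}{1-u}\,n_D^{-1/2}m\Delta_D=\frac{\rho(1-\rho)}{1-u}\,\frac{Z(y_u)}{f(y_u)}+o_P(1).
\]
Apply (\ref{eq:joint}), and replace each $K_j(v,\cdot)$ by the Kiefer process $-K_j(1-v,\cdot)$ to obtain the stated form. Finally, $N^*_{r,s}(u)=(1-u)P^*_{r,s}(u)/u$ by (\ref{eq:pvu}).
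\end{proof}

\subsection{Proof of the one-sample theorem}\label{app:kiefer}

This subsection can be skipped by readers who accept the classical Lemma \ref{lem:kiefer}. The argument combines two standard devices: symmetrization [\citet{VW96}, Lemma 2.3.1] and the use of Doob's inequality once in each parameter, as in \citet{C70}.

\begin{proof}[Proof of Lemma \ref{lem:kiefer}]
Let $\omega_n(\delta)$ be the largest change in $\KK_n$ between two points whose coordinates differ by at most $\delta$. We use the usual criterion [\citet{VW96}, Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8]. It states that $\KK_n$ converges in $\ell^\infty([0,1]^2)$ to a process with continuous paths if its finite-dimensional distributions converge and
\begin{equation}\label{eq:tight}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\bigl(\omega_n(\delta)>\varepsilon\bigr)=0\qquad\text{for every }\varepsilon>0.
\end{equation}
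Condition (\ref{eq:tight}) also gives the last assertion of the lemma. The increments of $\KK_n$ over disjoint intervals of $r$ are independent normalized sums, so the multivariate central limit theorem shows that the finite-dimensional distributions converge to those of $K$.

To prove (\ref{eq:tight}), fix an interval $I=[v_0,v_0+p]\subset[0,1]$, and put
\[
Y_i(v)=1\{v_0\le U_i<v\},\qquad M_j=\sup_{v\in I}\Bigl|\sum_{i\le j}\bigl(Y_i(v)-EY_i(v)\bigr)\Bigr|.
\]
As a supremum of absolute values of martingales, $M_j$ is a submartingale. Let $e_1,e_2,\dots$ be independent random signs, independent of the $U_i$. For any $q\ge1$,
\begin{equation}\label{eq:sym}
E\max_{j\le q}M_j^4\le(4/3)^4\,EM_q^4\le(4/3)^4\,2^4\,E\sup_{v\in I}\Bigl|\sum_{i\le q}e_iY_i(v)\Bigr|^4.
\end{equation}
The first inequality is Doob's. For the second, replace $EY_i$ by an independent copy of $Y_i$ using Jensen's inequality, multiply the symmetric differences by the signs, and apply the triangle inequality in $L^4$.

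Condition on the $U_i$. As $v$ increases, the last sum in (\ref{eq:sym}) traces a simple random walk with $\nu$ steps, where $\nu$ is binomial with parameters $q$ and $p$. The endpoint of this walk has fourth moment at most $3\nu^2$. A second use of Doob's inequality gives
\begin{equation}\label{eq:strip}
E\max_{j\le q}M_j^4\le(4/3)^8\,2^4\cdot3\,E\nu^2\le480\bigl((qp)^2+qp\bigr).
\end{equation}

Now fix an integer $L$. For $l=0,\dots,L-1$, consider the two quantities
\[
\sup_{r}\ \sup_{l\le Lv\le l+1}\bigl|\KK_n(v,r)-\KK_n(l/L,r)\bigr|,\qquad
\sup_{v}\ \sup_{l\le Lr\le l+1}\bigl|\KK_n(v,r)-\KK_n(v,l/L)\bigr|,
\]
and let $V$ be the largest of these $2L$ variables. Each is distributed as $n^{-1/2}\max_{j\le q}M_j$, the first kind with $q=n$ and $p=1/L$, and the second with $q\le n/L+1$ and $p=1$. In both cases $qp\le n/L+1$, so (\ref{eq:strip}) gives
\[
\limsup_{n\to\infty}EV^4\le2L\cdot480/L^2=960/L.
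\]
Changing one coordinate by at most $1/L$ involves at most two adjacent strips, and so changes $\KK_n$ by at most $3V$. Hence $\omega_n(1/L)\le6V$, and (\ref{eq:tight}) follows from Markov's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aly, Cs\"org\H{o} and Horv\'ath(1987)]{ACH87}
Aly, E.-E. A. A., Cs\"org\H{o}, M. and Horv\'ath, L. (1987). P-P plots, rank processes, and Chernoff--Savage theorems. In \emph{New Perspectives in Theoretical and Applied Statistics} 135--156. Wiley, New York.

\bibitem[Beare and Kaji(2026)]{BK26}
Beare, B. K. and Kaji, T. (2026). Convergence in distribution of the P--P process in $L^1[0,1]$. arXiv:2601.18390.

\bibitem[Bickel and Wichura(1971)]{BW71}
Bickel, P. J. and Wichura, M. J. (1971). Convergence criteria for multiparameter stochastic processes and some applications. \emph{Ann. Math. Statist.} \textbf{42} 1656--1670.

\bibitem[Cairoli(1970)]{C70}
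Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. In \emph{S\'eminaire de Probabilit\'es IV}. \emph{Lecture Notes in Math.} \textbf{124} 1--27. Springer, Berlin.

\bibitem[Hsieh and Turnbull(1996)]{HT96}
Hsieh, F. and Turnbull, B. W. (1996). Nonparametric and semiparametric estimation of the receiver operating characteristic curve. \emph{Ann. Statist.} \textbf{24} 25--40.

\bibitem[Jennison and Turnbull(2000)]{JT00}
Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Chapman \& Hall/CRC, Boca Raton, FL.

\bibitem[Koopmeiners and Feng(2011)]{KF11}
Koopmeiners, J. S. and Feng, Z. (2011). Asymptotic properties of the sequential empirical ROC, PPV and NPV curves under case-control sampling. \emph{Ann. Statist.} \textbf{39} 3234--3261. arXiv:1203.3014.

\bibitem[Koopmeiners and Feng(2016)]{KF16}
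Koopmeiners, J. S. and Feng, Z. (2016). Group sequential testing of the predictive accuracy of a continuous biomarker with unknown prevalence. \emph{Stat. Med.} \textbf{35} 1267--1280.

\bibitem[Moskowitz and Pepe(2004)]{MP04}
Moskowitz, C. S. and Pepe, M. S. (2004). Quantifying and comparing the predictive accuracy of continuous prognostic factors for binary outcomes. \emph{Biostatistics} \textbf{5} 113--127.

\bibitem[M\"uller(1970)]{M70}
M\"uller, D. W. (1970). On Glivenko--Cantelli convergence. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{16} 195--210.

\bibitem[Pyke and Shorack(1968)]{PS68}
Pyke, R. and Shorack, G. R. (1968). Weak convergence of a two-sample empirical process and a new approach to Chernoff--Savage theorems. \emph{Ann. Math. Statist.} \textbf{39} 755--771.

\bibitem[Tang, Emerson and Zhou(2008)]{TEZ08}
Tang, L., Emerson, S. S. and Zhou, X.-H. (2008). Nonparametric and semiparametric group sequential methods for comparing accuracy of diagnostic tests. \emph{Biometrics} \textbf{64} 1137--1145.

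\bibitem[van der Vaart and Wellner(1996)]{VW96}
van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem[Vervaat(1972)]{V72}
Vervaat, W. (1972). Functional central limit theorems for processes with positive drift and their inverses. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{23} 245--253.

\bibitem[Volgushev and Shao(2014)]{VS14}
Volgushev, S. and Shao, X. (2014). A general approach to the joint asymptotic analysis of statistics from sub-samples. \emph{Electron. J. Stat.} \textbf{8} 390--431. arXiv:1305.5618.

\bibitem[Ye(2015)]{Ye15}
Ye, X. (2015). \emph{Group Sequential Methods for ROC Curves}. Ph.D. dissertation, George Mason University.

\end{thebibliography}

\end{document}
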